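\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Inverse estimates for Gaussian mixtures and wavelet frames]{Inverse Estimates for Nonlinear Approximation with Gaussian Mixtures and Redundant Wavelet Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

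\begin{abstract}
We prove a sharp Bernstein inequality for linear combinations of $m$ Gaussians on the real line, with no restriction on centers, widths or coefficients. It is the counterpart of Pekarskii's inequality for rational functions. It implies that $m$-term approximation in $L_p(\R)$, $1<p<\infty$, by Gaussian mixtures or by sufficiently oversampled Mexican hat wavelets has the same approximation spaces as an orthonormal wavelet basis. On bounded convex sets in $\R^d$ we obtain the optimal Bernstein exponent for Gaussian mixtures, and the same inequality for shallow erf and GELU networks. The proofs rest on a refinement of the number of sign changes that cannot increase under a discrete heat flow. We also show that, for $d\geq 2$, the standard band-limited frames with radial windows for Besov and $\alpha$-modulation spaces violate the expected Bernstein inequality by a power of $m$.
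\end{abstract}
\maketitle

\section{Introduction}

The theory of $m$-term approximation has two halves. A Jackson inequality says that smooth functions are well approximated by $m$ elements of a given system. A Bernstein inequality says that a combination of $m$ elements cannot be too rough, and hence that only smooth functions are well approximated. When the two match, they identify the approximation spaces \cite{DeVore,DL}. For wavelet bases this leads to the Besov spaces \cite{DJP}. For the brushlet bases of Nielsen \cite{Nielsen} it leads to anisotropic $\alpha$-modulation spaces.

For a redundant system the Jackson inequality usually survives. The Bernstein inequality is much harder, since the coefficients of an $m$-term sum can be enormous compared with its norm. Nielsen points out at the end of \cite[Section 4]{Nielsen} that inverse estimates are not available for the band-limited frames of \cite{AN,BN08}, nor for redundant wavelet type systems in general, and he describes this as a long-standing open problem.

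The known positive results use incoherence \cite{GN06} or an algebraic structure. They cover compactly supported refinable functions \cite{DJP,Jia}, splines and spline framelets \cite{GN04b,Pet88}, and rational functions. In the last case the central fact is Pekarskii's inequality \cite{Pek}, see also \cite[Chapter 10]{LGM}: a rational function $R$ of degree $n$ without poles on $[-1,1]$ satisfies
\begin{equation}\label{eq:pek}
\|R^{(r)}\|_{L_\tau[-1,1]}\leq C n^r\|R\|_{L_p[-1,1]},\qquad \frac1\tau=r+\frac1p,\quad 1<p\leq\infty .
\end{equation}
On the negative side, Gribonval and Nielsen \cite{GN04a} showed that localization of an abstract frame does not imply a Bernstein inequality.

None of these results covers the dilates and translates of the Gaussian and its derivatives, which include the Mexican hat wavelet frames \cite[Chapter 3]{Dau}. Jackson inequalities for Gaussians were proved by Petrushev \cite{Pet00}, Kyriazis and Petrushev \cite{KP}, and Hangelbroek and Ron \cite{HR}. The inverse estimates that we know of require a common width \cite{Erdelyi} or separated centers \cite{Mhaskar}. To our knowledge, no matching Bernstein inequality has been available.

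In this paper we prove that inequality, and we show that its analogue is false for the usual band-limited frames. The results are as follows.

\begin{enumerate}
\item Let $S$ be any linear combination of $m$ Gaussians on $\R$. Then \eqref{eq:pek} holds for $S$ with $n=m$, on every interval and for all $0<p\leq\infty$. Moreover,
\[
|S|_{B^s_\tau}\leq Cm^s\|S\|_{L_p(\R)},\qquad \frac1\tau=s+\frac1p,\quad s>0,\quad 0<p<\infty .
\]
Polynomial factors of bounded degree are allowed. This is Theorem \ref{th:main}.
\item For $1<p<\infty$, the approximation spaces of Gaussian mixtures in $L_p(\R)$ coincide with those of an orthonormal wavelet basis. The same is true for sufficiently oversampled wavelet systems generated by derivatives or differences of Gaussians. The inverse half of this statement holds for every sampling. See Theorem \ref{th:char}.
\item On bounded convex sets in $\R^d$, the Bernstein inequality holds with the factor $m^s$ for mixtures with arbitrary covariance matrices, and for shallow erf and GELU networks with arbitrary weights. For Gaussian mixtures the exponent is optimal. See Section \ref{s:multi}.
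\item For $d\geq2$, the band-limited frames of \cite{BN07,BN08,FJ} with radial windows do not satisfy the expected inverse theorem in $L_2$. Their Bernstein exponent is at least $(d+1)/2$ times that of a basis. We also construct a tight Schwartz wavelet frame on $\R$ with no Bernstein inequality of any order. See Section \ref{s:band}.
\end{enumerate}

The proof of (1) starts from an idea of Kalai, Moitra and Valiant \cite{KMV}. They bound the number of zeros of a sum of $m$ Gaussians by $2m-2$, by running the heat equation and inserting the Gaussians one at a time as point sources. Counting zeros is not enough for our purpose. A function that resembles $x^{-1/p}$ over many octaves need not have any zeros there, and yet it makes the left side of \eqref{eq:pek} large. We must bound the total number of such octaves, summed over all locations, by $Cm$. The main new ingredient is a quantity that counts them and is monotone under a discrete heat flow. It is introduced in Section \ref{s:dec}.

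Two questions remain open here. We do not decide whether Gaussian frames sampled on a fixed lattice in $\R^d$, $d\geq2$, satisfy the Bernstein inequality of a wavelet basis. We also do not classify the band-limited windows for which it holds.

\subsubsection*{Notation} The letters $c$ and $C$ denote positive constants that can change from line to line. They never depend on the number of terms in a sum or on the parameters of the individual terms. We write $A\asymp B$ if $cA\leq B\leq CA$. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$, and $\Delta_h^r$ is the difference of order $r$ with step $h$.

\section{The setup and preliminaries}

We work with a class that is stable under differentiation.

\begin{definition}
For $n\in\N$, let $\cG_n$ be the set of functions on $\R$ of the form
\begin{equation}\label{eq:G}
f(x)=\sum_k P_k(x)e^{-a_kx^2+b_kx},\qquad a_k\geq0,\quad b_k\in\R,
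\end{equation}
where the $P_k$ are polynomials with $\sum_k(1+\deg P_k)\leq n$. A nonzero function of this form with all $a_k>0$ is said to be of \emph{Gaussian type}.
\end{definition}

The class $\cG_n$ is invariant under affine changes of variable and under taking real and imaginary parts. We also have
\begin{equation}\label{eq:calc}
\cG_n+\cG_{n'}\subset\cG_{n+n'},\qquad f\in\cG_n\Longrightarrow f^{(r)}\in\cG_{(r+1)n}.
\end{equation}
Sums of $n$ Gaussians belong to $\cG_n$, and so do sums of $n$ real exponentials.

Given $p$ and $s>0$, we define $\tau=\tau(s)$ by $1/\tau=s+1/p$. For $p<\infty$ and a fixed integer $r>s$, the Besov seminorm is
\[
|f|_{B^s_\tau}:=\bigg(\int_{\R^d}\|\Delta_h^rf\|_{L_\tau(\R^d)}^\tau\frac{dh}{|h|^{s\tau+d}}\bigg)^{1/\tau}.
\]
For $d=1$ it is invariant under $f\mapsto|a|^{1/p}f(a\cdot-b)$, and $B^s_\tau$ denotes the space of all $f\in L_p(\R)$ for which it is finite.

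For a system $\cD\subset L_p$, let $\Sigma_m(\cD)$ be the set of linear combinations of at most $m$ elements of $\cD$. Let $\sigma_m(f,\cD)_p$ be the distance in $L_p$ from $f$ to $\Sigma_m(\cD)$. For $\gamma>0$ and $0<q\leq\infty$, the approximation space $\cA^\gamma_q(L_p,\cD)$ has the quasi-norm
\[
\|f\|_{L_p}+\bigg(\sum_{m\geq1}\big(m^\gamma\sigma_m(f,\cD)_p\big)^q\frac1m\bigg)^{1/q},
\]
with a supremum when $q=\infty$.

We need the following known facts for $d=1$ and $1<p<\infty$. For a dyadic interval $I=2^{-j}[k,k+1)$, put $g_I:=2^{j/p}g(2^j\cdot-k)$. Let $\theta$ be a Meyer wavelet, so that $\hat\theta\in C_c^\infty(\R\setminus\{0\})$, and let $\cW:=\{\theta_I\}_I$. Every $f\in L_p$ has an unconditionally convergent expansion $f=\sum_Ic_I(f)\theta_I$, and
\begin{equation}\label{eq:wav}
|f|_{B^s_\tau}\asymp\Big(\sum_I|c_I(f)|^\tau\Big)^{1/\tau}.
\end{equation}
With this quasi-norm, $B^s_\tau$ is complete and continuously embedded in $L_p$. Furthermore,
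\begin{equation}\label{eq:wavA}
\cA^s_\tau(L_p,\cW)=B^s_\tau,\qquad \cA^\gamma_q(L_p,\cW)=(L_p,B^s_\tau)_{\gamma/s,q},\quad 0<\gamma<s .
\end{equation}
We refer to \cite[Section 7]{DeVore} and \cite{DJP,FJ}. Finally, for any system $\cD$ and $0<\gamma<s$, we have the implications (see \cite[Chapter 7, \S\S5 and 9]{DL})
\begin{align}
\sigma_m(f,\cD)_p\leq Cm^{-s}|f|_{B^s_\tau}\ \text{ on }B^s_\tau&\ \Longrightarrow\ (L_p,B^s_\tau)_{\gamma/s,q}\hookrightarrow\cA^\gamma_q(L_p,\cD),\label{eq:J}\\
|S|_{B^s_\tau}\leq Cm^{s}\|S\|_{L_p}\ \text{ on }\Sigma_m(\cD)&\ \Longrightarrow\ \cA^\gamma_q(L_p,\cD)\hookrightarrow(L_p,B^s_\tau)_{\gamma/s,q}.\label{eq:B}
\end{align}

\section{Decomposition of Gaussian sums}\label{s:dec}

The aim of this section is to show that a real function in $\cG_n$ consists of $O(n)$ pieces, each of which looks like a single decaying exponential. We first prove a counting result for sequences.

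\subsection{A counting argument for sequences}

For a real sequence $c=(c_j)_{j\in\Z}$, put
\[
(Ec)_j:=c_{j+1},\qquad H:=\tfrac12(1+E).
\]
The operator $H$ is one step of a discrete heat flow. If $c$ has no zero entries, we write $\rho_j:=c_{j+1}/c_j$, and we let $Z(c)$ be the number of sign changes of $c$.

\begin{definition}
Let $c$ be a real sequence without zero entries.
\begin{itemize}
\item[i.] An \emph{ascent} is a pair $(e,a)\in\Z\times(0,\infty)$ such that $c_e,c_{e+1},c_{e+2}$ have a common sign $\varsigma$, called the sign of the ascent, and $\rho_e\leq a<\rho_{e+1}$. Ascents are ordered lexicographically, and the order is denoted by $\preceq$.
\item[ii.] A \emph{link} consists of two ascents $(e,a)$ and $(g,b)$ of the same sign $\varsigma$, together with an integer $i$, such that
\[
e<i<g\qquad\text{and}\qquad \varsigma\big((E-a)(E-b)c\big)_i<0 .
\]
No order between $a$ and $b$ is required.
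\item[iii.] A \emph{chain} is a finite list of links such that $(g_\nu,b_\nu)\preceq(e_{\nu+1},a_{\nu+1})$ for all $\nu$.
\end{itemize}
We let $\Phi(c)$ be the supremum of the number of links in a chain, and we put $V(c):=Z(c)+\Phi(c)$.
\end{definition}

We make two observations. First, let $(e,a)$ be an ascent of sign $\varsigma$, and let $y:=\varsigma(E-a)c$. Then $y_e\leq0<y_{e+1}$, so
\begin{equation}\label{eq:pos}
\varsigma\big((E-a)(E-b)c\big)_e=y_{e+1}-by_e>0\qquad\text{for every }b>0 .
\end{equation}
Second, the intervals $[e_\nu,g_\nu]$ of a chain have length at least $2$ and disjoint interiors. Hence at most two of them meet a given interval of length $1$, and at most three meet a given interval of length $2$. Note also that a chain remains a chain when links are deleted.

\begin{lemma}\label{le:mono}
Let $c$ be a real sequence without zero entries, and suppose that $V(c)<\infty$.
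\begin{enumerate}
\item[(a)] If $Hc$ has no zero entries, then $V(Hc)\leq V(c)$.
\item[(b)] If $c'$ has no zero entries and differs from $c$ in one entry, then $V(c')\leq V(c)+5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), suppose that the entry with index $u$ is changed. Clearly $Z(c')\leq Z(c)+2$. A link of $c'$ is also a link of $c$ unless $[e,g]$ meets $[u-2,u]$. A chain contains at most three such links, so $\Phi(c')\leq\Phi(c)+3$.

We turn to (a). Write $\tilde c:=Hc$ and $\tilde\rho_j:=\tilde c_{j+1}/\tilde c_j$. Call an index $u$ \emph{absorbed} if both $\tilde c_{u-1}$ and $\tilde c_u$ have the sign opposite to that of $c_u$. Let $N$ be the number of absorbed indices. Consider the interlaced sequence
\[
\ldots,\ \tilde c_{u-1},\ c_u,\ \tilde c_u,\ c_{u+1},\ \ldots
\]
It has $Z(c)$ sign changes, because $\tilde c_u$ has the sign of $c_u$ or of $c_{u+1}$. The triple $\tilde c_{u-1},c_u,\tilde c_u$ contributes one sign change if $\tilde c_{u-1}\tilde c_u<0$, two if $u$ is absorbed, and none otherwise. Therefore
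\begin{equation}\label{eq:Z}
Z(c)=Z(\tilde c)+2N .
\end{equation}
It remains to prove that $\Phi(\tilde c)\leq\Phi(c)+2N$.

Call an ascent $(e,a)$ of $\tilde c$ \emph{regular} if neither $e+1$ nor $e+2$ is absorbed. For a regular ascent, put
\[
e':=\begin{cases}e,& a<\rho_{e+1},\\ e+1,& a\geq\rho_{e+1}.\end{cases}
\]
We claim that $(e',a)$ is an ascent of $c$ with the same sign. We may assume that the sign is positive. By regularity, $c_{e+1}>0$ and $c_{e+2}>0$. Let $y:=(E-a)c$. Since $E$ and $H$ commute,
\[
y_e+y_{e+1}\leq0<y_{e+1}+y_{e+2}.
\]
If $a<\rho_{e+1}$, then $y_{e+1}>0$ and so $y_e<0$. This gives $ac_e>c_{e+1}>0$, and $(e,a)$ is an ascent of $c$. If $a\geq\rho_{e+1}$, then $y_{e+1}\leq0$ and so $y_{e+2}>0$. This gives $c_{e+3}>ac_{e+2}>0$, and $(e+1,a)$ is an ascent of $c$. The claim follows.

Next, the map $(e,a)\mapsto(e',a)$ preserves the order. Indeed, let $(e,a)\preceq(g,b)$ be regular ascents of $\tilde c$.
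\begin{itemize}
\item If $g=e$, then $a\leq b$, and $e'\leq g'$ by the definition of $e'$ and $g'$.
\item If $g=e+1$, then $a<\tilde\rho_{e+1}\leq b$, and $e'\leq e+1\leq g'$.
\item If $g\geq e+2$, then $e'<g'$.
\end{itemize}
In each case $(e',a)\preceq(g',b)$.

Now take a link $(e,a),i,(g,b)$ of $\tilde c$ whose ascents are regular and of sign $\varsigma$. Since $(E-a)(E-b)$ commutes with $H$, there is $i'\in\{i,i+1\}$ with $\varsigma((E-a)(E-b)c)_{i'}<0$. We have
\[
e'\leq e+1\leq i'\leq g\leq g',
\]
and \eqref{eq:pos} excludes both $i'=e'$ and $i'=g'$. Thus $(e',a),i',(g',b)$ is a link of $c$.

Finally, take any chain of $\tilde c$. An absorbed index $u$ only affects ascents located at $u-2$ or $u-1$, and hence at most two links. After deleting at most $2N$ links, all ascents are regular. The remaining links then yield a chain of $c$ of the same length. Together with \eqref{eq:Z}, this proves (a).
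\end{proof}

\subsection{Passages}

We now transfer the count to functions. For a real function $f$, we write $w:=f'/f$ away from the zeros of $f$. With $D=d/dx$, we have
\begin{equation}\label{eq:ric}
\frac{(D-\lambda)(D-\mu)f}{f}=w'+(w-\lambda)(w-\mu).
\end{equation}

\begin{definition}
A compact interval $I$ without zeros of $f$ is a \emph{passage} of $f$ if there are $\lambda,\mu\in\R$ and points $x^-<x^+<z<y^-<y^+$ in $I$ such that
\[
w(x^-)<\lambda<w(x^+),\qquad w(y^-)<\mu<w(y^+),
\]
and the quantity \eqref{eq:ric} is negative at $z$.
\end{definition}

This notion is invariant under $f\mapsto-f$ and under the reflection $x\mapsto-x$. A positive combination of two exponentials has no passage, whereas a negative power of $x$ has one in every few octaves.

\begin{proposition}\label{pr:count}
A real function $f\in\cG_n$ has at most $5n$ sign changes and at most $5n$ pairwise disjoint passages.
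\end{proposition}

\begin{proof}
A finite number of sign changes, or of disjoint passages, persists under perturbations that are small in $C^2$ on a large compact interval. The function
\[
P\Big(\frac{e^{\eta x}-1}{\eta}\Big)e^{-(a+\eta)x^2+bx}
\]
is a combination of $1+\deg P$ Gaussians. As $\eta\downarrow0$, it converges to $P(x)e^{-ax^2+bx}$, locally uniformly with all derivatives. We may therefore assume that $f$ is a real combination of $n$ Gaussians.

Let $\delta>0$ be small, and put $D_\delta:=(E-1)/\delta$. Lemma \ref{le:binom} provides real numbers $\beta_k$, integers $u_k$ and integers $N_1\geq\cdots\geq N_n\geq0$, all depending on $\delta$, with the following property. For any choice of $\varepsilon\in(0,\delta)$, the sequence
\[
c:=\varepsilon+\sum_{k=1}^n\beta_kH^{N_k}\one_{\{u_k\}}
\]
satisfies
\begin{equation}\label{eq:conv}
\sup_j\big|(D_\delta^\nu c)_j-f^{(\nu)}(\delta j)\big|\longrightarrow0\quad\text{as }\delta\to0,\qquad \nu=0,1,2 .
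\end{equation}
We can build $c$ from the constant sequence $\varepsilon$, for which $V=0$. We add $\beta_1$ at $u_1$, apply $H^{N_1-N_2}$, add $\beta_2$ at $u_2$, and so on, ending with $H^{N_n}$. Every intermediate sequence is $\varepsilon$ plus a finitely supported sequence independent of $\varepsilon$. So we can choose $\varepsilon$ such that no zero entry ever occurs. Lemma \ref{le:mono} then gives $V(c)\leq5n$. By \eqref{eq:conv}, $f$ has at most $5n$ sign changes.

Now consider a passage of $f$, and put $a:=1+\delta\lambda$ and $b:=1+\delta\mu$. For small $\delta$, the sequence $c$ has the sign of $f$ near the passage, and there $(\rho_j-1)/\delta-w(\delta j)\to0$ uniformly. Hence $c$ has an ascent $(e,a)$ with $\delta e$ within $O(\delta)$ of $[x^-,x^+]$. It also has an ascent $(g,b)$ with $\delta g$ within $O(\delta)$ of $[y^-,y^+]$. Since
\[
(E-a)(E-b)=\delta^2(D_\delta-\lambda)(D_\delta-\mu),
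\]
these ascents and $i=\lfloor z/\delta\rfloor$ form a link when $\delta$ is small. Finitely many disjoint passages thus give a chain of the same length, which is at most $5n$.
\end{proof}

\subsection{Decomposition of the real line}

\begin{definition}
A compact interval $J$ is \emph{simple} for $f$ if there are an endpoint $x_J$ of $J$ and a length $0<\ell\leq|J|$ such that, with $A:=|f(x_J)|$,
\begin{align}
|f(x)|&\geq e^{-2}A &&\text{for }x\in J,\ |x-x_J|\leq\ell,\label{eq:low}\\
|f(x)|&\leq eA\,e^{-|x-x_J|/\ell} &&\text{for }x\in J.\label{eq:up}
\end{align}
\end{definition}

\begin{theorem}\label{th:dec}
There is an absolute constant $C$ such that, for every real $f\in\cG_n$, every compact interval $\Omega$ can be divided into at most $Cn$ intervals that are simple for $f$.
\end{theorem}

\begin{proof}
The function $f$ is real analytic, and we may assume that it is not constant.

\emph{Step 1.} We cut $\Omega$ at all points where $f$ or $f'$ changes sign. By Proposition \ref{pr:count} and \eqref{eq:calc}, there are at most $15n$ such points. They include all zeros of $f$ in the interior of $\Omega$. Inside each of the resulting intervals, $f$ has no zeros and $|f|$ is monotone.

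\emph{Step 2.} We cut further at the points where $w'$ changes sign. There are finitely many, since $f^2w'$ is analytic. Unless $w$ is constant, it is alternately strictly increasing and strictly decreasing on the parts of each interval from Step 1.

Let $[\xi,\eta]$ be a decreasing part that lies between two increasing parts of the same interval from Step 1. Choose $z\in(\xi,\eta)$ with $w'(z)<0$, and note that $w(\eta)<w(z)<w(\xi)$. Choose $x^-<x^+<\xi$ close to $\xi$ and $\eta<y^-<y^+$ close to $\eta$. We can then select $\lambda$ and $\mu$ with
\[
w(y^-)<\mu<w(y^+)<w(z)<w(x^-)<\lambda<w(x^+).
\]
Both terms on the right of \eqref{eq:ric} are negative at $z$, so $[x^-,y^+]$ is a passage. The passages obtained from different parts can be taken disjoint, so there are at most $5n$ parts of this kind. An interval from Step 1 that contains $k$ of them has at most $2k+3$ parts in all. The total number of intervals is therefore $O(n)$.

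Let $[\alpha,\beta]$ be one of these intervals. After a change of sign and a reflection, we may assume that $f$ is positive and decreasing on $[\alpha,\beta)$.

\emph{Step 3.} Suppose that $w$ is nonincreasing, so that $\log f$ is concave. Put $x_J=\alpha$. Define $\ell$ by $f(\alpha+\ell)=f(\alpha)/e$, and put $\ell=\beta-\alpha$ if there is no such point. Then \eqref{eq:low} holds, and \eqref{eq:up} holds for $x-\alpha\leq\ell$. For $x-\alpha\geq\ell$, concavity gives $f(x)\leq f(\alpha)e^{-(x-\alpha)/\ell}$. So $[\alpha,\beta]$ is simple.

\emph{Step 4.} Suppose that $w$ is strictly increasing. Then $f(\beta)>0$, since otherwise $w\to-\infty$ at $\beta$. The function $\kappa:=-w$ is positive and strictly decreasing on $[\alpha,\beta)$. Put $x_0:=\alpha$. Given $x_k<\beta$, let $x_{k+1}$ be the first point of $(x_k,\beta]$ at which
\begin{equation}\label{eq:stop}
f(x_{k+1})\leq\tfrac14f(x_k)\qquad\text{and}\qquad\kappa(x_{k+1})\leq\tfrac12\kappa(x_k).
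\end{equation}
If there is no such point, put $x_{k+1}:=\beta$. The process ends because $f(\beta)>0$.

Each $J=[x_k,x_{k+1}]$ is simple, with $x_J=x_k$. Indeed, by the choice of $x_{k+1}$, one of two cases occurs. In the first, $f\geq f(x_k)/4$ on $J$, and we take $\ell=|J|$. In the second, $\kappa(x_k)/2\leq\kappa\leq\kappa(x_k)$ on $J$, and we take $\ell=\min\{|J|,2/\kappa(x_k)\}$.

It remains to count these intervals. We claim that any four consecutive intervals that satisfy \eqref{eq:stop} contain a passage in the interior of their union. To simplify notation, let their endpoints be $x_0<\cdots<x_4$. Take $x\in(x_0,x_1)$ and $y\in(x_3,x_4)$, and put $\lambda:=w(x)$ and $\mu:=w(y)$, so that $\lambda<\mu$.

Suppose that $(D-\lambda)(D-\mu)f\geq0$ on $[x,y]$. Then $(f'-\lambda f)(t)e^{-\mu t}$ is nondecreasing and $(\mu f-f')(t)e^{-\lambda t}$ is nonincreasing on $[x,y]$. Comparing the values at $x_2$ with those at $y$ and at $x$, respectively, we obtain
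\begin{align*}
(f'-\lambda f)(x_2)&\leq(\mu-\lambda)f(y)e^{\mu(x_2-y)},\\
(\mu f-f')(x_2)&\leq(\mu-\lambda)f(x)e^{\lambda(x_2-x)}.
\end{align*}
We add these inequalities and divide by $(\mu-\lambda)f(x_2)$, which gives
\begin{equation}\label{eq:two}
1\leq\exp\Big(-\int_{x}^{x_2}\big(\kappa(x)-\kappa(t)\big)dt\Big)+\exp\Big(-\int_{x_2}^{y}\big(\kappa(t)-\kappa(y)\big)dt\Big).
\end{equation}
On the other hand, \eqref{eq:stop} implies that
\begin{align*}
\int_{x_0}^{x_2}\big(\kappa(x_0)-\kappa(t)\big)dt&\geq\int_{x_1}^{x_2}\kappa(t)\,dt\geq\log4,\\
\int_{x_2}^{x_4}\big(\kappa(t)-\kappa(x_4)\big)dt&\geq\frac12\int_{x_2}^{x_3}\kappa(t)\,dt\geq\log2 .
\end{align*}
As $x\downarrow x_0$ and $y\uparrow x_4$, the right side of \eqref{eq:two} therefore tends to a limit that is at most $3/4$. So \eqref{eq:two} fails for $x$ and $y$ close to these endpoints, and \eqref{eq:ric} is negative at some $z\in(x,y)$. Since $w$ is strictly increasing, points $x^\pm$ on either side of $x$ and $y^\pm$ on either side of $y$ complete a passage inside $(x_0,x_4)$. This proves the claim.

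We now group the intervals of Step 4 in fours within each $[\alpha,\beta]$. At most four intervals are left over in each $[\alpha,\beta]$. The groups contain pairwise disjoint passages, so by Proposition \ref{pr:count} there are at most $5n$ groups in all of $\Omega$. The total number of intervals is again $O(n)$.
\end{proof}

\section{Bernstein inequalities for Gaussian sums}

\subsection{One variable}

We can now prove the main result. Once Theorem \ref{th:dec} is available, the argument follows the classical one for splines with free knots \cite{Pet88}.

\begin{theorem}\label{th:main}
Let $r,n\in\N$, let $S\in C^r(\R)$ satisfy $S^{(r)}\in\cG_n$, and let $\Omega\subseteq\R$ be any interval.
\begin{enumerate}
\item[(i)] For $0<p\leq\infty$ and $1/\tau=r+1/p$,
\[
\|S^{(r)}\|_{L_\tau(\Omega)}\leq C(r,p)\,n^r\|S\|_{L_p(\Omega)}.
\]
\item[(ii)] For $0<p<\infty$, $0<s<r$ and $1/\tau=s+1/p$,
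\[
|S\one_\Omega|_{B^s_\tau}\leq C(r,s,p)\,n^s\|S\|_{L_p(\Omega)}.
\]
\end{enumerate}
In particular, both inequalities hold for every $S\in\cG_n$, and hence for every linear combination of $n$ Gaussians.
\end{theorem}

\begin{proof}
The last statement follows from \eqref{eq:calc}. We may assume that $S$ is real and, by Fatou's lemma, that $\Omega$ is compact. Apply Theorem \ref{th:dec} to $f:=S^{(r)}$, and let $N\leq Cn$ be the number of intervals.

Fix one interval $J$, with parameters $A$ and $\ell$. After a translation and a reflection, $J=[0,L]$ and $x_J=0$. Let $h:=\ell/(2r)$. For $0\leq x\leq\ell/2$, the mean value theorem and \eqref{eq:low} give $|\Delta_h^rS(x)|\geq e^{-2}Ah^r$. Taking the $L_p$-norm over $[0,\ell/2]$, we obtain
\begin{equation}\label{eq:key}
A\ell^{r+1/p}\leq C\|S\|_{L_p(J)}.
\end{equation}
We also record that, for any $s>0$ and $\tau=\tau(s)$, H\"older's inequality gives
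\begin{equation}\label{eq:holder}
\sum_J\|S\|_{L_p(J)}^\tau\leq N^{1-\tau/p}\|S\|_{L_p(\Omega)}^\tau=N^{s\tau}\|S\|_{L_p(\Omega)}^\tau .
\end{equation}

For (i), we use \eqref{eq:up} and \eqref{eq:key} to get
\[
\|f\|_{L_\tau(J)}\leq CA\ell^{1/\tau}\leq C\|S\|_{L_p(J)}.
\]
The result follows from \eqref{eq:holder} with $s=r$.

For (ii), we first consider a function $F\in C^r(J)$ such that, for some $M\geq0$ and $l>0$,
\[
|F(x)|+l^r|F^{(r)}(x)|\leq Me^{-x/l},\qquad x\in J .
\]
We claim that
\begin{equation}\label{eq:piece}
\|F\|_{L_p(J)}+|F\one_J|_{B^s_\tau}\leq CMl^{1/p}.
\end{equation}
By scaling we may take $M=l=1$, and then the first term is clearly bounded. Let $0<h\leq1$. If $[x,x+rh]\subset J$, then $|\Delta_h^rF(x)|\leq h^re^{-x}$. The points $x$ for which $[x,x+rh]$ contains an endpoint of $J$ form a set of measure at most $2rh$. Hence
\[
\|\Delta_h^r(F\one_J)\|_{L_\tau}^\tau\leq C(h^{r\tau}+h).
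\]
For $h>1$ the left side is at most $C$, and negative steps give the same norms. Since $0<s<r$ and $s\tau<1$, the integral defining the seminorm is bounded. This proves \eqref{eq:piece}.

On $J$, write $S=P+R$, where $P$ is the Taylor polynomial of $S$ at $L$ of degree less than $r$. Then $R^{(r)}=f$ and
\[
R(x)=\frac{(-1)^r}{(r-1)!}\int_x^L(y-x)^{r-1}f(y)\,dy .
\]
By \eqref{eq:up}, we can apply \eqref{eq:piece} to $R$ with $l=\ell$ and $M=2eA\ell^r$. Together with \eqref{eq:key}, this gives
\[
\|R\|_{L_p(J)}+|R\one_J|_{B^s_\tau}\leq C\|S\|_{L_p(J)}.
\]
In particular, $\|P\|_{L_p(J)}\leq C\|S\|_{L_p(J)}$. We now apply \eqref{eq:piece} to $P$ with $l=L$ and
\[
M=e\max_J|P|\leq CL^{-1/p}\|P\|_{L_p(J)}.
\]
We conclude that $|S\one_J|_{B^s_\tau}\leq C\|S\|_{L_p(J)}$.

Finally, for almost every $(x,h)$, at most $r+1$ terms are nonzero in the sum
\[
\Delta_h^r(S\one_\Omega)(x)=\sum_J\Delta_h^r(S\one_J)(x).
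\]
Hence $|S\one_\Omega|_{B^s_\tau}^\tau\leq C\sum_J|S\one_J|_{B^s_\tau}^\tau$, and (ii) follows from \eqref{eq:holder}.
\end{proof}

\subsection{Several variables}\label{s:multi}

The constants in Theorem \ref{th:main} do not depend on the parameters of $S$, so we can apply the theorem on every line. Recall that the GELU activation function is $\frac x2\big(1+\operatorname{erf}(x/\sqrt2)\big)$.

\begin{corollary}\label{co:multi}
Let $\Omega\subset\R^d$ be bounded and convex. Let $0<p<\infty$, $r\geq2$, $0<s<r$ and $1/\tau=s+1/p$. Suppose that $S$ is a linear combination of $m$ functions, each of one of the forms
\[
e^{-x\cdot Qx+v\cdot x}\qquad\text{or}\qquad\varrho(v\cdot x+b),
\]
where $Q$ is positive semidefinite, $v\in\R^d$, $b\in\R$, and $\varrho$ is $\operatorname{erf}$ or GELU. Then
\[
|S\one_\Omega|_{B^s_\tau}\leq Cm^s\|S\|_{L_p(\Omega)},
\]
where $C$ depends only on $r,s,p,d$ and the diameter of $\Omega$.
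\end{corollary}

\begin{proof}
For a unit vector $\omega$ and $y\in\omega^\perp$, let $S_{\omega,y}(t):=(S\one_\Omega)(y+t\omega)$. This is the restriction to an interval of a function whose $r$-th derivative lies in $\cG_{(r+1)m}$. By polar coordinates in $h$ and Theorem \ref{th:main},
\begin{align*}
|S\one_\Omega|_{B^s_\tau}^\tau&=\frac12\int_{|\omega|=1}\int_{\omega^\perp}|S_{\omega,y}|_{B^s_\tau}^\tau\,dy\,d\omega\\
&\leq Cm^{s\tau}\int_{|\omega|=1}\int_{\omega^\perp}\|S_{\omega,y}\|_{L_p(\R)}^\tau\,dy\,d\omega .
\end{align*}
The inner integrand vanishes outside the projection of $\Omega$ onto $\omega^\perp$. H\"older's inequality in $y$ completes the proof.
\end{proof}

\begin{remark}
If $\Omega$ has interior points, the exponent $s$ cannot be lowered in any dimension, even for isotropic Gaussians. We may assume that $\Omega$ lies in the unit ball and contains $0$ in its interior. As in the proof of Proposition \ref{pr:count}, the Chebyshev polynomial $T_N(x_1)$ is a uniform limit on $\Omega$ of combinations of $N+1$ functions $e^{-\eta|x|^2+j\eta x_1}$. For $x$ near $0$ and $|t|\leq1$,
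\[
\Delta^r_{t/N}T_N(x_1)=\operatorname{Re}\Big[e^{iN\arccos x_1}\big(e^{-it_1/\sqrt{1-x_1^2}}-1\big)^r\Big]+O(1/N).
\]
Integrating over $x$ near $0$ and over $|t|\leq1$ with $t_1\geq1/2$, we get $|T_N\one_\Omega|_{B^s_\tau}\geq cN^s$ for large $N$. On the other hand, $\|T_N\|_{L_p(\Omega)}\leq C$. The assertion now follows from Fatou's lemma.
\end{remark}

\section{Nonlinear approximation with redundant wavelet systems}

For a function $\psi$ of Gaussian type and $L\in\N$, we consider the systems
\[
\cD_L(\psi):=\{\psi(2^j\cdot-2^{-L}k):j,k\in\Z\}\subset\cD(\psi):=\{\psi(a\cdot-b):a\neq0,\ b\in\R\}.
\]
For $\psi(x)=e^{-x^2}$, the set $\Sigma_m(\cD(\psi))$ consists of all Gaussian mixtures with $m$ terms. For $\psi(x)=(1-x^2)e^{-x^2/2}$, the normalized systems $\cD_L(\psi)$ are the Mexican hat frames.

\subsection{Jackson inequality}

The direct estimate is essentially known. We include a proof, by the perturbation method of \cite{KP,Pet00}, because we need it for the discrete systems $\cD_L(\psi)$.

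\begin{proposition}\label{pr:jackson}
Let $\psi$ be of Gaussian type, let $1<p<\infty$, and let $s$ be so large that $\tau=\tau(s)\leq1$. Then there is $L\in\N$ such that
\[
\sigma_m(f,\cD_L(\psi))_p\leq Cm^{-s}|f|_{B^s_\tau},\qquad f\in B^s_\tau,\quad m\in\N .
\]
\end{proposition}

\begin{proof}
The function $\hat\psi$ is entire and not identically zero. Hence there is $j\geq0$ such that $\hat\psi(2^{-j}\cdot)$ has no zeros on the support of $\hat\theta$. Dividing on the Fourier side, we find $K\in\cS(\R)$ with
\[
\theta=\int_\R K(y)\psi(2^j(\cdot-y))\,dy .
\]
Truncated Riemann sums with nodes in $2^{-j-L}\Z$ converge to $\theta$ in $\cS(\R)$, and therefore in $B^s_\tau$. Let $\tilde\theta$ be such a sum, with $M$ terms. Then $\tilde\theta_I\in\Sigma_M(\cD_L(\psi))$ for every dyadic interval $I$.

Let $\|f\|$ denote the right side of \eqref{eq:wav}. Since $\tau\leq1$, the functional $\|\cdot\|^\tau$ is subadditive. By \eqref{eq:wav} and the invariance of the seminorm, we can choose $\tilde\theta$ such that $\|\theta_I-\tilde\theta_I\|^\tau\leq1/2$ for all $I$. The operator $Uf:=\sum_Ic_I(f)(\theta_I-\tilde\theta_I)$ then satisfies $\|Uf\|^\tau\leq\frac12\|f\|^\tau$, so $1-U$ is invertible on $B^s_\tau$. Thus every $f\in B^s_\tau$ has an expansion
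\[
f=\sum_Id_I\tilde\theta_I,\qquad\sum_I|d_I|^\tau\leq2\|f\|^\tau .
\]
Arrange the coefficients by decreasing modulus. The $\nu$-th coefficient is then at most $C\nu^{-1/\tau}\|f\|$ in modulus. By Lemma \ref{le:sum}, the terms with $2^k\leq\nu<2^{k+1}$ have a sum of $L_p$-norm at most
\[
C2^{-k/\tau}2^{k/p}\|f\|=C2^{-ks}\|f\|.
\]
Summing over $k\geq k_0$ gives $\sigma_{M2^{k_0}}(f,\cD_L(\psi))_p\leq C2^{-k_0s}\|f\|$. Together with $\|f\|_{L_p}\leq C\|f\|$, this proves the proposition.
\end{proof}

\subsection{Characterization of the approximation spaces}

\begin{theorem}\label{th:char}
Let $\psi$ be of Gaussian type, $1<p<\infty$, $\gamma>0$ and $0<q\leq\infty$.
\begin{enumerate}
\item[(i)] For every system $\cD\subseteq\cD(\psi)$, we have $\cA^\gamma_q(L_p,\cD)\hookrightarrow\cA^\gamma_q(L_p,\cW)$.
\item[(ii)] There is $L=L(\psi,p,\gamma)$ such that, whenever $\cD_L(\psi)\subseteq\cD\subseteq\cD(\psi)$,
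\[
\cA^\gamma_q(L_p,\cD)=\cA^\gamma_q(L_p,\cW)
\]
with equivalent quasi-norms. In particular, for $1/q=\gamma+1/p$ and $f\in L_p(\R)$,
\[
\sum_{m\geq1}\big(m^\gamma\sigma_m(f,\cD)_p\big)^q\frac1m<\infty\quad\Longleftrightarrow\quad f\in B^\gamma_q .
\]
\end{enumerate}
For $\cD=\cD(\psi)$, the conclusion of (ii) thus holds for all $p$, $\gamma$ and $q$ in the stated ranges.
\end{theorem}

\begin{proof}
Choose $s>\gamma$ with $\tau(s)\leq1$. If $\psi\in\cG_{n_0}$, then $\Sigma_m(\cD)\subset\cG_{n_0m}$. So Theorem \ref{th:main}(ii), with $\Omega=\R$, provides the Bernstein inequality in \eqref{eq:B}. Now (i) follows from \eqref{eq:wavA}. The reverse embedding in (ii) follows from Proposition \ref{pr:jackson} and \eqref{eq:J}, and the last equivalence follows from \eqref{eq:wavA}.
\end{proof}

\subsection{Band-limited frames}\label{s:band}

We now show that the inverse theorem fails for the standard band-limited frames. These are assembled from families $\{\varphi(\cdot-\lambda)\}_{\lambda\in\Lambda}$, where $\Lambda$ is a lattice and $\hat\varphi$ is supported inside a fundamental parallelepiped of the dual lattice. For the wavelet frames of \cite{FJ}, $\hat\varphi$ is a bump function on an annulus. For the frames of \cite{BN07,BN08}, it is an affine image of a fixed bump function, multiplied by a normalizing factor that is bounded above and below.

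Suppose that the bump function is radial and that its support lies in the interior of the parallelepiped. Then the hypotheses of the next theorem hold, with $v$ a suitable generator of $\Lambda$.

\begin{theorem}\label{th:band}
Let $d\geq2$ and $0\neq\varphi\in\cS(\R^d)$. Suppose that
\[
|\hat\varphi(\xi)|\asymp u\big(|T(\xi-\xi_0)|\big),\qquad\xi\in\R^d,
\]
where $T$ is an invertible matrix, $\xi_0\in\R^d$, and $u\geq0$ is a measurable function that vanishes on $(1,\infty)$. Let $v\in\R^d$ satisfy $0<|T^{-\top}v|<1/2$. Then for every $m\in\N$ there is a nonzero function $S=\sum_{|k|<2m}c_k\varphi(\cdot-kv)$ such that
\[
\|S\|_{L_\tau}\geq c(\tau)\,m^{\frac{d+1}2\left(\frac1\tau-\frac12\right)}\|S\|_{L_2},\qquad0<\tau<2 .
\]
\end{theorem}

\begin{proof}
After a modulation and a linear change of variables, we may assume that $\xi_0=0$, that $T$ is the identity, and that $v=(R,0,\ldots,0)$ with $0<R<1/2$. Write $\xi=(\xi_1,\xi')$. For $t\in[0,1]$, define $S_t$ by
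\[
\hat S_t(\xi):=\hat\varphi(\xi)\sin^{2m}(\pi R\xi_1)\,K(R\xi_1-t),\qquad K(y):=\frac{\sin^2(m\pi y)}{\sin^2(\pi y)}.
\]
Each $S_t$ is nonzero and has the required form. Although the multiplier depends only on $\xi_1$, we will see that it also concentrates $\hat S_t$ in the variable $\xi'$.

Let $d\mu:=|\hat\varphi(\xi)|^2\sin^{4m}(\pi R\xi_1)\,d\xi$. We claim that
\begin{equation}\label{eq:trans}
\int|\xi'|^2\,d\mu\leq\frac Cm\int d\mu .
\end{equation}
We may replace $|\hat\varphi(\xi)|$ by $u(|\xi|)$, and then it suffices to prove the estimate on each sphere $|\xi|=\rho\leq1$. On such a sphere put $z:=|\xi_1|/\rho$. Then $|\xi'|^2\leq1-z^2$, and $z$ is distributed on $(0,1)$ with density proportional to
\[
\sin^{4m}(\pi R\rho z)\,(1-z^2)^{(d-3)/2}.
\]
Let $c_0:=\pi R\cot(\pi R)>0$. Since $y\cot y\geq c_0$ for $0<y\leq\pi R$, the function $z^{-c_0}\sin(\pi R\rho z)$ is nondecreasing on $(0,1)$. By Chebyshev's integral inequality, the mean of the decreasing function $1-z^2$ is at most its mean for the density proportional to $z^{4mc_0}(1-z^2)^{(d-3)/2}$. The latter mean is a quotient of beta integrals and equals $(d-1)/(4mc_0+d)$. This proves \eqref{eq:trans}.

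Let $\langle y\rangle$ denote the distance from $y$ to $\Z$. We have $K(y)\leq\min\{m^2,\langle y\rangle^{-2}\}$, and $K(y)\geq cm^2$ for $\langle y\rangle\leq1/(2m)$. It follows that
\[
\int_0^1m^2\langle y\rangle^2K(y)^2\,dy\leq C\int_0^1K(y)^2\,dy .
\]
Put $W_t(\xi):=m|\xi'|^2+m^2\langle R\xi_1-t\rangle^2$. Integrating first in $t$ and using \eqref{eq:trans}, we obtain
\[
\int_0^1\!\!\int W_t|\hat S_t|^2\,d\xi\,dt\leq C_1\int_0^1\!\!\int|\hat S_t|^2\,d\xi\,dt .
\]
So there is $t$ such that $S:=S_t$ satisfies $\int W_t|\hat S|^2\leq C_1\int|\hat S|^2$. At least half of $\int|\hat S|^2$ then comes from the set
\[
F:=\{|\xi|\leq1:W_t(\xi)\leq2C_1\},\qquad |F|\leq Cm^{-(d+1)/2}.
\]
For $1\leq\tau<2$, the Hausdorff--Young and H\"older inequalities give
\[
\|S\|_{L_\tau}\geq\|\hat S\|_{L_{\tau'}(F)}\geq|F|^{-(1/\tau-1/2)}\|\hat S\|_{L_2(F)},
\]
which is the desired estimate. For $\tau<1$, it follows from the case $\tau=1$ and the inequality $\|S\|_{L_1}\leq\|S\|_{L_\tau}^\vartheta\|S\|_{L_2}^{1-\vartheta}$, where $\vartheta(1/\tau-1/2)=1/2$.
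\end{proof}

\begin{corollary}
Let $\varphi$ and $v$ be as in Theorem \ref{th:band}, and let $\cD\subset L_2(\R^d)$ contain $\varphi(\cdot-kv)$ for all $k\in\Z$. Let $0<\tau<2$. Suppose that $Y\hookrightarrow\cS'(\R^d)$ is a quasi-Banach space such that $\|f\|_{L_\tau}\leq C\|f\|_Y$ whenever $f\in Y$ and $\operatorname{supp}\hat f\subseteq\operatorname{supp}\hat\varphi$. Then
\[
\cA^\gamma_q(L_2,\cD)\not\subset Y\qquad\text{for all }\ 0<\gamma<\frac{d+1}2\Big(\frac1\tau-\frac12\Big),\quad0<q\leq\infty .
\]
\end{corollary}

\begin{proof}
By the closed graph theorem, an inclusion would be continuous. It would then give $\|S\|_Y\leq Cm^\gamma\|S\|_{L_2}$ on $\Sigma_m(\cD)$, which contradicts Theorem \ref{th:band}.
\end{proof}

\begin{remark}
The hypothesis on $Y$ holds for the inhomogeneous Besov, Triebel--Lizorkin and $\alpha$-modulation spaces with integrability exponent $\tau$, whatever the smoothness and the anisotropy. The reason is that only finitely many sets of the frequency covering meet $\operatorname{supp}\hat\varphi$. For the brushlet bases of \cite{Nielsen}, the space $\cA^\gamma_\tau$ with $\gamma=1/\tau-1/2$ is such an $\alpha$-modulation space. For the frames above, the corresponding inclusion is false.
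\end{remark}

Our last result shows that smoothness, decay and tightness of a wavelet frame do not imply any inverse estimate, even on the line. It adapts the idea of the counterexample in \cite{GN04a} to wavelet systems.

\begin{proposition}
There is a tight wavelet frame $\cD$ for $L_2(\R)$, with three band-limited Schwartz generators, such that no inequality
\[
|S|_{B^s_\tau}\leq Cm^\gamma\|S\|_{L_2},\qquad S\in\Sigma_m(\cD),\quad m\in\N,
\]
holds, for any $s>0$, $1/\tau=s+1/2$ and $\gamma<\infty$.
\end{proposition}

\begin{proof}
Put $M_0:=0$, $N_k:=(M_{k-1}+2)^k$ and $M_k:=M_{k-1}+N_k$. Let $\mu_j:=e^{-M_k}$ for $M_{k-1}<j\leq M_k$. Since $\mu_j\leq e^{-j}$, the function $\mu(\xi):=\sum_{j\geq1}\mu_je^{-2\pi ij\xi}$ is smooth and periodic, and $|\mu|<1$. Define $\theta_1$ and $\theta_2$ by
\[
\hat\theta_1:=\mu\hat\theta,\qquad\hat\theta_2:=(1-|\mu|^2)^{1/2}\hat\theta .
\]
The integer translates of $\theta_1$ and $\theta_2$ form a Parseval frame for the closed span of the integer translates of $\theta$. Hence $\theta,\theta_1,\theta_2$ generate a tight wavelet frame $\cD$. The function
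\[
S_k:=\theta_1-\sum_{j=1}^{M_{k-1}}\mu_j\theta(\cdot-j)=\sum_{j>M_{k-1}}\mu_j\theta(\cdot-j)
\]
belongs to $\Sigma_m(\cD)$ with $m=M_{k-1}+1$. We have $\|S_k\|_{L_2}^2\leq2N_ke^{-2M_k}$, while \eqref{eq:wav} gives $|S_k|_{B^s_\tau}\geq cN_k^{1/\tau}e^{-M_k}$. Therefore
\[
|S_k|_{B^s_\tau}\geq cN_k^s\|S_k\|_{L_2}\geq c\,m^{ks}\|S_k\|_{L_2}.
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\appendix

\section{Two auxiliary estimates}

The first lemma is the local limit theorem for the binomial distribution, with derivatives. It is used in the proof of Proposition \ref{pr:count}.

\begin{lemma}\label{le:binom}
Let $g(x)=(2\pi t)^{-1/2}e^{-(x-b)^2/(2t)}$, where $t>0$ and $b\in\R$. For $\delta>0$, put $N:=\lfloor4t/\delta^2\rfloor$ and $u:=\lfloor b/\delta+N/2\rfloor$. Then, for every $\nu\geq0$,
\[
\sup_{j\in\Z}\big|\delta^{-1}\big(D_\delta^\nu H^N\one_{\{u\}}\big)_j-g^{(\nu)}(\delta j)\big|\longrightarrow0\qquad\text{as }\delta\to0 .
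\]
\end{lemma}

\begin{proof}
By Fourier inversion on $\Z$,
\[
\delta^{-1}\big(D_\delta^\nu H^N\one_{\{u\}}\big)_j=\frac1{2\pi}\int_\R m_\delta(y)e^{i\delta jy}\,dy,
\]
where
\[
m_\delta(y):=\one_{\{|y|<\pi/\delta\}}\Big(\frac{e^{i\delta y}-1}\delta\Big)^\nu\cos^N(\delta y/2)\,e^{-i\delta(u-N/2)y}.
\]
Since $\cos x\leq e^{-x^2/2}$ for $|x|\leq\pi/2$, we have $|m_\delta(y)|\leq|y|^\nu e^{-ty^2/4}$ for small $\delta$. By dominated convergence, $m_\delta$ tends in $L_1(\R)$ to $(iy)^\nu e^{-ty^2/2}e^{-iby}$. The lemma follows by Fourier inversion on $\R$.
\end{proof}

The second lemma is a standard estimate from wavelet approximation, see \cite[Section 7]{DeVore}. It is used in the proof of Proposition \ref{pr:jackson}.

\begin{lemma}\label{le:sum}
Let $g\in\cS(\R)$ and $1<p<\infty$. For every finite set $\Lambda$ of dyadic intervals,
\[
\Big\|\sum_{I\in\Lambda}|g_I|\Big\|_{L_p}\leq C(g,p)\,(\#\Lambda)^{1/p}.
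\]
\end{lemma}

\begin{proof}
We have
\[
|g_I|\leq C\sum_{l\in\Z}(1+|l|)^{-2}|I|^{-1/p}\one_{I+l|I|}.
\]
For fixed $l$, the intervals $J=I+l|I|$, $I\in\Lambda$, are distinct dyadic intervals. Those that contain a given point $x$ have distinct lengths, so
\[
\sum_J|J|^{-1/p}\one_J(x)\leq C\max_J|J|^{-1/p}\one_J(x)\leq C\Big(\sum_J|J|^{-1}\one_J(x)\Big)^{1/p}.
\]
The right side has $L_p$-norm $C(\#\Lambda)^{1/p}$. Summing over $l$ proves the lemma.
\end{proof}

\end{document}
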